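\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A short proof of the decorrelation estimate\\
for the parallel replica dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Motivation and context}

This note gives a short proof of the error estimate that justifies the
\emph{parallel replica dynamics} of A.F.~Voter~\cite{voter}. That algorithm
waits until a trajectory has spent a time $\tau_{corr}$ in a well, and then
replaces it by independent replicas, ideally drawn from the
\emph{quasi-stationary distribution} (QSD) of the well. The main result of
Le~Bris, Leli\`evre, Luskin and Perez~\cite[Proposition~6]{lllp} is that
redrawing the position from the QSD changes the law of the exit event by an
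amount exponentially small in $\tau_{corr}$, the rate being the Dirichlet
spectral gap of the well.

The usual proof estimates a quotient of two series. We choose the test
function so that there is only one series, and its sum is zero. Its first
term is a known multiple of the error, and the Cauchy-Schwarz inequality
bounds the rest.

\subsection{Description of the problem}

The setting is that of~\cite{lllp}. Let $V:\R^d\to\R$ be smooth, with
$Z=\int e^{-\beta V}<\infty$. The overdamped Langevin dynamics
\begin{equation}\label{eq:sde}
dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dB_t
\end{equation}
has generator $L=-\nabla V\cdot\nabla+\beta^{-1}\Delta$ and invariant
probability measure $d\mu=Z^{-1}e^{-\beta V}dx$. The well $W$ is a bounded
Lipschitz domain (open and connected), and
$$T=\inf\{t\ge0,\ X_t\notin W\}$$
is the exit time, which is almost surely finite. The initial condition $X_0$
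has a law $\mu_0$ on $W$. Any other starting point or starting law is shown
as a superscript, as in $\E^x$ or $\E^\mu$.

Let $\nu$ be the QSD, and $-\lambda_1>-\lambda_2$ the first two Dirichlet
eigenvalues of $L$ in $W$ (see Section~\ref{sec:qsd}). For a bounded Borel
function $f:\R_+\times\partial W\to\R$, the decorrelation error is
\begin{equation}\label{eq:error}
e(t)=\Big|\E\big(f(T-t,X_T)\,\big|\,T\ge t\big)-\E^\nu\big(f(T,X_T)\big)\Big|.
\end{equation}
The theorem of~\cite{lllp} states that if $d\mu_0/d\mu$ exists and is square
integrable with respect to $\mu$, then, for some $C$ independent of $f$,
\begin{equation}\label{eq:goal}
e(t)\le C\,\|f\|_\infty\,e^{-(\lambda_2-\lambda_1)t}
\end{equation}
whenever $t\ge C/(\lambda_2-\lambda_1)$. Under the same assumptions,
Proposition~\ref{prop:main} below gives~\eqref{eq:goal} for \emph{every}
$t\ge0$, with an explicit constant that vanishes when $\mu_0=\nu$.

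\subsection{A discussion of earlier proofs and an outline}

The proof in~\cite{lllp} represents the numerator and the denominator of the
conditional expectation by two parabolic problems, through a Feynman-Kac
formula. It expands both in eigenfunctions, subtracts the limit from their
quotient, and estimates three remainder series. The last of these keeps the
denominator away from zero, and causes the restriction on $t$. This is also
the argument indicated in the survey~\cite{lelievre}, and Simpson and
Luskin~\cite{simpson-luskin} extend it to rougher initial laws. (A well-known
variant bounds the denominator using the maximum of the first eigenfunction.)
A second approach passes to the Doob transform of the killed process, applies
a Poincar\'e inequality, and transfers the result back to the conditioned law.
See Diaconis and Miclo~\cite{diaconis-miclo} for finite state spaces and
O\c{c}afrain~\cite{ocafrain} for general ones.

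Our proof keeps from~\cite{lllp} the use of the Markov property and of the
eigenfunctions. It needs no parabolic equation, no transformed process, and
\emph{no estimate of the survival probability} $\P(T\ge t)$. The last saving
comes from centering the observable at its conditional mean at time~$t$,
whereas~\cite{lllp,simpson-luskin} center it at its mean under $\nu$.

The simplification comes from combining two known devices. The first is this
freedom of centering, familiar in the theory of Feynman-Kac flows and
nonlinear filters~\cite{del-moral,le-gland-oudjane}: comparing two normalized
measures only requires the mass of one of them. A related argument with
medians appears in~\cite{diaconis-miclo}. The second is the classical use of
It\^o's formula on one eigenfunction at a time, of which a recent instance
is~\cite[Appendix~B]{carillo}.

Section~\ref{sec:killed} recalls the definition of the QSD and proves the only
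lemma we need. Section~\ref{sec:error} contains the estimate and its proof. No
result of~\cite{lllp} is used.

\section{The quasi-stationary distribution and the killed process}
\label{sec:killed}

\subsection{The quasi-stationary distribution}\label{sec:qsd}

Write $\langle u,v\rangle=\int_W uv\,d\mu$, and let $\|\cdot\|$ be the
corresponding norm on $L^2_\mu=L^2(W,\mu)$. As in~\cite{lllp}, we take for
granted the textbook description of the Dirichlet eigenvalue problem:
\begin{quote}
The space $L^2_\mu$ has an orthonormal basis $(u_k)_{k\ge1}$ of functions in
$C^\infty(W)\cap C(\overline W)$ such that $Lu_k=-\lambda_ku_k$ in $W$ and
$u_k=0$ on $\partial W$. Moreover
$0<\lambda_1<\lambda_2\le\lambda_3\le\cdots$, and $u_1>0$ in $W$.
\end{quote}
See~\cite[Section~8.12]{gilbarg-trudinger} for the spectral statements, and
\cite[Corollary~8.11, Theorems~8.15 and~8.29]{gilbarg-trudinger} for the
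regularity. These results apply because a Lipschitz domain satisfies a uniform
exterior cone condition, and the map $u\mapsto e^{-\beta V/2}u$ turns $-L$
into $-\beta^{-1}\Delta+U$, with the smooth potential
$U=\frac\beta4|\nabla V|^2-\frac12\Delta V$.

The QSD is the probability measure on $W$ given by
\begin{equation}\label{eq:nu}
\int_W g\,d\nu=\frac{\langle g,u_1\rangle}{\langle 1,u_1\rangle}.
\end{equation}
This formula is all we use about $\nu$.

\subsection{An expansion formula}

\begin{lemma}\label{lem:expansion}
Suppose that $d\mu_0=h\,d\mu$ with $h\in L^2_\mu$. For every $t\ge0$ and every
bounded Borel function $g$ on $\overline W$,
\begin{equation}\label{eq:expansion}
\E\big(g(X_t)\,1_{T\ge t}\big)
=\sum_{k\ge1}e^{-\lambda_kt}\,\langle h,u_k\rangle\,\langle g,u_k\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are linear in $g$ and, by the Cauchy-Schwarz inequality, at most
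$\|h\|\,\|g\|$ in absolute value. On the right this uses Parseval's identity.
On the left, extend $h$ and $g$ by zero and write the expectation as
$\E^\mu(h(X_0)g(X_t)1_{T\ge t})$; here $X_0$ and $X_t$ both have law $\mu$,
and $\mu(\partial W)=0$. By density, it is therefore enough to treat $g=u_k$.

Fix $x\in W$, and let $T_n$ be the first time the process is within distance
$1/n$ of $\partial W$, so that $T_n\uparrow T$. Since $(L+\lambda_k)u_k=0$ and
$\nabla u_k$ is bounded on compact subsets of $W$, It\^o's formula gives
$$u_k(x)=\E^x\big(e^{\lambda_k(t\wedge T_n)}u_k(X_{t\wedge T_n})\big).$$
As $u_k$ is continuous on $\overline W$ and vanishes on $\partial W$, bounded
convergence yields $u_k(x)=e^{\lambda_kt}\,\E^x(u_k(X_t)1_{T\ge t})$.
Integrating against $\mu_0$ gives~\eqref{eq:expansion} for $g=u_k$.
\end{proof}

Since $\langle h,u_1\rangle=\int_Wu_1\,d\mu_0>0$, the case $g=u_1$ also shows
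that the event $\{T\ge t\}$ is not negligible, so that~\eqref{eq:error} makes
sense.

\section{Analysis of the decorrelation error}\label{sec:error}

\begin{proposition}\label{prop:main}
Suppose that $d\mu_0=h\,d\mu$ with $h\in L^2_\mu$, and set
$h^\perp=h-\langle h,u_1\rangle u_1$. For every bounded Borel function $f$ and
every $t\ge0$,
$$
e(t)\le C\,\|f\|_\infty\,e^{-(\lambda_2-\lambda_1)t},
\qquad\text{where}\qquad
C=\frac{2\sqrt{\mu(W)}\;\|h^\perp\|}{\langle1,u_1\rangle\,\langle h,u_1\rangle}.
$$
\end{proposition}

\begin{proof}
Fix $t$ and define, for $x\in\overline W$,
$$
g(x)=\E^x\big(f(T,X_T)\big)-m,
\qquad\text{where}\qquad
m=\E\big(f(T-t,X_T)\,\big|\,T\ge t\big).
$$
Then $\|g\|\le2\sqrt{\mu(W)}\,\|f\|_\infty$, and
$|\langle g,u_1\rangle|=\langle1,u_1\rangle\,e(t)$ by~\eqref{eq:nu}.

On the event $\{T\ge t\}$, the path $(X_{t+s})_{s\ge0}$ has exit time $T-t$
and exit point $X_T$. The Markov property and the choice of $m$ thus give
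$$
\E\big(g(X_t)\,1_{T\ge t}\big)=\E\big((f(T-t,X_T)-m)\,1_{T\ge t}\big)=0 .
$$
So the series in~\eqref{eq:expansion} sums to zero. Isolating its first term
and applying the Cauchy-Schwarz inequality to the others, we get
$$
e^{-\lambda_1t}\,\langle h,u_1\rangle\,\langle1,u_1\rangle\,e(t)
=\Big|\sum_{k\ge2}e^{-\lambda_kt}\langle h,u_k\rangle\langle g,u_k\rangle\Big|
\le e^{-\lambda_2t}\,\|h^\perp\|\,\|g\| .
$$
With the bound on $\|g\|$, this is the claim.
\end{proof}

The theorem of~\cite{lllp} is now proved. We end with three comments.

\medskip

First, because there is no threshold on $t$, the calibration of the algorithm
reduces to one condition. For $\mu_0\ne\nu$ and $\varepsilon>0$, any
$\tau_{corr}\ge0$ with
$$\tau_{corr}\ge\frac{\ln(C/\varepsilon)}{\lambda_2-\lambda_1}$$
guarantees $e(\tau_{corr})\le\varepsilon\|f\|_\infty$ for all $f$.

\medskip

Second, the form of the observable plays no role. For any bounded measurable
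functional $\Phi$ of the path, the same proof with
$m=\E(\Phi(X_{t+\cdot})\,|\,T\ge t)$ and $g(x)=\E^x(\Phi(X))-m$ gives
$$
\Big|\E\big(\Phi(X_{t+\cdot})\,\big|\,T\ge t\big)-\E^\nu\big(\Phi(X)\big)\Big|
\le C\,\|\Phi\|_\infty\,e^{-(\lambda_2-\lambda_1)t}.
$$
This covers the position at time $t$, as well as the whole subsequent
state-to-state dynamics.

\medskip

Third, as observed in~\cite{lllp}, the assumption on $\mu_0$ can be dropped
at the price of another constant. Here is a justification. Let $\mu_0$ be any
probability measure on $W$, let $Y_s=X_0+\sqrt{2\beta^{-1}}B_s$, and let
$T^Y$ be the exit time of $Y$ from $W$. By the formulas of Girsanov and It\^o,
$$
\E\big(g(X_1)1_{T\ge1}\big)
=\E\Big(g(Y_1)1_{T^Y\ge1}\,
e^{\frac\beta2(V(Y_0)-V(Y_1))-\int_0^1U(Y_s)\,ds}\Big).
$$
The event $\{T^Y\ge1\}$ has positive probability, the exponential is positive
and bounded on it, and $Y_1$ has a bounded density. Hence the law $\mu_1$ of
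$X_1$ given $T\ge1$ has a bounded density with respect to $\mu$. By the Markov
property, the error at time $t\ge1$ from $\mu_0$ equals the error at time
$t-1$ from $\mu_1$, to which Proposition~\ref{prop:main} applies. For $t\le1$
we have $e(t)\le2\|f\|_\infty$. Thus~\eqref{eq:goal} holds for all $t\ge0$,
with a constant depending on $\mu_0$ but not on $f$.

\begin{thebibliography}{10}

\bibitem{carillo}
L.~Carillo, T.~Leli\`evre, T.~Normand, G.~Stoltz, and U.~Vaes.
\newblock The narrow escape problem in arbitrary dimension.
\newblock arXiv:2608.02212, 2026.

\bibitem{del-moral}
P.~Del~Moral.
\newblock {\em Feynman-Kac formulae: genealogical and interacting particle
  systems with applications}.
\newblock Springer, 2004.

\bibitem{diaconis-miclo}
P.~Diaconis and L.~Miclo.
\newblock On quantitative convergence to quasi-stationarity.
\newblock {\em Ann. Fac. Sci. Toulouse Math.}, 24(4):973--1016, 2015.

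\bibitem{gilbarg-trudinger}
D.~Gilbarg and N.S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Springer, second edition, 1983.

\bibitem{lllp}
C.~Le~Bris, T.~Leli\`evre, M.~Luskin, and D.~Perez.
\newblock A mathematical formalization of the parallel replica dynamics.
\newblock {\em Monte Carlo Methods Appl.}, 18(2):119--146, 2012.
\newblock arXiv:1105.4636.

\bibitem{le-gland-oudjane}
F.~Le~Gland and N.~Oudjane.
\newblock Stability and uniform approximation of nonlinear filters using the
  {H}ilbert metric and application to particle filters.
\newblock {\em Ann. Appl. Probab.}, 14(1):144--187, 2004.

\bibitem{lelievre}
T.~Leli\`evre.
\newblock Two mathematical tools to analyze metastable stochastic processes.
\newblock In {\em Numerical Mathematics and Advanced Applications 2011}.
  Springer, 2013.
\newblock arXiv:1201.3775.

\bibitem{ocafrain}
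W.~O\c{c}afrain.
\newblock Convergence to quasi-stationarity through {P}oincar\'e inequalities
  and {B}akry-\'{E}mery criteria.
\newblock {\em Electron. J. Probab.}, 26, 2021.
\newblock arXiv:2001.07794.

\bibitem{simpson-luskin}
G.~Simpson and M.~Luskin.
\newblock Numerical analysis of parallel replica dynamics.
\newblock {\em ESAIM Math. Model. Numer. Anal.}, 47(5):1287--1314, 2013.
\newblock arXiv:1204.0819.

\bibitem{voter}
A.F. Voter.
\newblock Parallel replica method for dynamics of infrequent events.
\newblock {\em Phys. Rev. B}, 57(22):R13985, 1998.

\end{thebibliography}

\end{document}
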